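# Approximating the chromatic polynomial is hard already in degree three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every non-real algebraic $q$ with $1<|q-1|<2$, approximating the absolute value or the argument of the chromatic polynomial at $q$ is #P-hard on graphs of maximum degree three and arbitrarily large girth. The chromatic zeros of these graphs are dense in that annulus. For the Tutte polynomial on the line $y=1$ we prove the same statements for every maximum degree $\Delta\ge3$, in the annulus $1<|x|<\Delta-1$. Here the outer radius cannot be increased.

The required gadgets are obtained indirectly. We show that if they did not exist, a suitably normalized partition function of a random regular graph would have subexponential expectation. We then prove that this expectation grows exponentially.

## 1. Introduction

Sokal [S2] showed that chromatic zeros are dense in the complex plane. Bencs, Huijben and Regts [BHR] found the computational counterpart: approximating the chromatic polynomial $P(G;q)$ is #P-hard at every non-real algebraic $q$. Bencs, Piombi and Regts [BPR] later proved hardness for the reliability polynomial at non-real points of the unit disk. All of these proofs compose many gadgets in parallel, which creates vertices of large degree.

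For maximum degree $\Delta$, the chromatic zeros lie in a disk of radius $O(\Delta)$ [S1, JPR], and outside that disk there is an efficient approximation algorithm [PR]. Sokal conjectured that no zero has real part greater than $\Delta$; see [JPR]. Much less is known about hardness. The concluding section of [BHR] proposes hardness in the annulus $1<|q-1|<\Delta-1$ for planar graphs in which *all vertices but one* have degree at most $\Delta$, and reports that this has since been confirmed.

The exceptional vertex matters. Joining it to the leaves of a tree amplifies correlations by a factor $(\Delta-1)/|q-1|$ per level. Replacing it by a second tree reduces the factor to $(\Delta-1)/|q-1|^2$, so that construction only reaches radius $\sqrt{\Delta-1}$. The same square root appears for the Ising model in [GGH]. We give a method that reaches radius $\Delta-1$ with no exceptional vertex.

### 1.1 Main results

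Let $\mathcal G_{\Delta,g}$ be the class of simple graphs with maximum degree at most $\Delta$ and no cycle shorter than $g$. Throughout, $\Delta,g\ge3$ and $d=\Delta-1$.

As in [BHR], an *abs-approximation* of $\xi\ne0$ is a rational number within a factor $e^{1/4}$ of $|\xi|$. An *arg-approximation* is a rational number within $1/4$ of $\arg\xi$ modulo $2\pi$. Any output is allowed when $\xi=0$. We call a graph parameter *#P-hard to approximate* if both problems are #P-hard.

**Theorem 1.1.** *Let $g\ge3$. For every non-real algebraic $q$ with $1<|q-1|<2$, the value $P(G;q)$ is #P-hard to approximate on $\mathcal G_{3,g}$. The chromatic zeros of the graphs in $\mathcal G_{3,g}$ are dense in this annulus.*

The outer circle passes through $q=3$, so Sokal's conjecture would make the radius $2$ optimal for density.

The value $P(G;q)$ equals $T(G;1-q,0)$ up to an elementary factor, where $T$ is the Tutte polynomial. Thus Theorem 1.1 is a case of the following result.

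**Theorem 1.2.** *Let $g\ge3$, and suppose that either*

*(a) $y=1$ and $\Delta\ge3$, or*

*(b) $y<1$ is a real algebraic number and $\Delta=3$.*

*Then $T(G;x,y)$ is #P-hard to approximate on $\mathcal G_{\Delta,g}$ for every non-real algebraic $x$ with $1<|x|<\Delta-1$. The zeros of the polynomials $T(G;\cdot,y)$, $G\in\mathcal G_{\Delta,g}$, are dense in this annulus.*

In case (a), the circle $|x|=\Delta-1$ is the exact location of the computational transition at large girth.

**Proposition 1.3.** *For every $R>\Delta-1$ there is a $g$ such that $T(G;x,1)\ne0$ for all $G\in\mathcal G_{\Delta,g}$ and $|x|\ge R$. For algebraic $x$ with $|x|>R$, there is an FPTAS for $T(G;x,1)$ on $\mathcal G_{\Delta,g}$.*

Our graphs need not be planar. For the chromatic polynomial we obtain the full annulus only when $\Delta=3$. Section 7 explains what is missing for larger degrees.

### 1.2 Proof outline

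Each two-terminal graph acts as one edge with an effective interaction $\tau$. An ordinary edge has $\tau=1/x$, and a contracted edge has $\tau=1$. The task is to find a single gadget with $|\tau|>1$ whose terminals have degree at most one. Such a gadget lets us simulate contraction, and hence vertices of any degree.

Suppose there is none. Small interactions can always be implemented densely. Schwarz's lemma then shows that in every graph of the class, a vertex is only weakly correlated with most vertices that can accept another edge. Adding random edges one at a time therefore changes the normalized partition function by at most a subexponential factor in expectation.

We contradict this by studying the expectation directly. For $y=1$ it leads to a Gegenbauer polynomial. For cubic graphs it is governed by the $q$-th power of the Airy function. When $q$ is not a nonnegative integer, that power produces singularities which force exponential growth.

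**Organization.** Section 2 fixes notation. Section 3 states three technical theorems and deduces Theorem 1.2. They are proved in Sections 4 and 5. Section 6 proves Proposition 1.3, and Section 7 lists open problems.

## 2. Preliminaries

### 2.1 The normalized partition function

Let $G=(V,E)$ be a multigraph. For $A\subseteq E$, let $k(A)$ be the number of components of $(V,A)$, and put $c(A)=|A|-|V|+k(A)$. For fixed $q$ and edge weights $t_e\in\mathbb C$, define
$$Z(G)=\sum_{A\subseteq E}q^{c(A)}\prod_{e\in A}t_e\prod_{e\notin A}(1-t_e),$$
with $0^0=1$. Unless stated otherwise, every edge has weight $t$. If $t=1/x$ and $q=(x-1)(y-1)$, then
$$Z(G)=x^{-|E|}(x-1)^{c(E)}T(G;x,y).\tag{1}$$
Every forest has $Z=1$.

Let $Z_{uv}(G)$ be the part of the sum in which $A$ connects $u$ to $v$. Adding an edge $uv$ of weight $\tau$ gives
$$Z(G+uv)=Z(G)+(q-1)\tau Z_{uv}(G).\tag{2}$$
Taking $\tau=1$ amounts to identifying $u$ and $v$.

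### 2.2 Effective edge interactions

A *gadget* is a graph $H\in\mathcal G_{\Delta,g}$ with two terminals of degree at most one, at distance at least $g$. Infinite distance is allowed. Write $Z^\circ(H)$ for the part of $Z(H)$ in which the terminals are connected.

If $Z(H)\ne0$, the *effective interaction* of $H$ is $\tau_H=Z^\circ(H)/Z(H)$. Let $\mathcal T$ be the set of these values. A gadget is *strong* if $Z(H)\ne0$ and $|\tau_H|>1$. Two isolated terminals give $0\in\mathcal T$, and paths give $t^j\in\mathcal T$ for $j\ge g$.

Substituting $H$ for an edge $e$ has the same effect on $Z$, and on each $Z_{uv}$, as setting $t_e=\tau_H$ and multiplying by $Z(H)$. To see this, split the sum according to whether the terminals are connected inside $H$.

The series composition of gadgets is a gadget, and both $Z$ and $Z^\circ$ multiply. Their *padded parallel composition* is obtained by composing them in parallel and attaching a pendant edge at each end. It is also a gadget, with
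$$Z=Z_1Z_2+(q-1)Z_1^\circ Z_2^\circ,\qquad Z^\circ=t^2\big(Z_1^\circ Z_2+Z_1Z_2^\circ+(q-2)Z_1^\circ Z_2^\circ\big).\tag{3}$$
Its effective interaction, when defined, is
$$\Pi(\tau_1,\tau_2)=t^2\,\frac{\tau_1+\tau_2+(q-2)\tau_1\tau_2}{1+(q-1)\tau_1\tau_2}.$$

### 2.3 Random graphs

In the *configuration model*, each vertex has a prescribed number of half-edges, called *stubs*, and the stubs are paired uniformly at random. We say that $(q,t)$ has *exponential growth in degree $\Delta$* if, for some $c>1$, there are configuration models with all degrees at most $\Delta$ and arbitrarily many edges $m$ such that $|\mathbb E Z|\ge c^m$.

## 3. Proof of the main results

### 3.1 Three ingredients

**Theorem 3.1.** *Let $t$ be non-real with $|t|<1$. There is an $r>0$ such that the closure of $\mathcal T$ contains the disk $|w|<r$. If $q,t$ and such a $w$ are fixed algebraic numbers, then in time polynomial in $k$ one can compute a gadget $H$ with $|\tau_H-w|\le2^{-k}$, together with $Z(H)\ne0$.*

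**Theorem 3.2.** *Let $q\ne1$, and let $t$ be non-real with $1/d<|t|<1$. Suppose that $(q,pt)$ has exponential growth in degree $\Delta$ for some $p\in[0,1]$. Then, for every $g$, there is a strong gadget for $(q,t)$.*

For the last ingredient, put
$$\phi_d(x)=\log\frac d{|x|}+\frac{d-1}2\log\left|\frac{1-1/x}{1-x/d^2}\right|.$$

**Theorem 3.3.** *Let $x$ be non-real, with $1<|x|<d$ and $\phi_d(x)>0$. Then $(q,1/x)$ has exponential growth in degree $\Delta$ in each of these cases:*

*(a) $q=0$;*

*(b) $\Delta=3$, $q\notin\{0,1,2,\dots\}$ and $\operatorname{Re}\frac q{x-1}<0$.*

### 3.2 Proof of Theorem 1.2

Fix a non-real $x$ with $1<|x|<d$. Put $t=1/x$ and $q=(x-1)(y-1)$, so that $q$ is zero or non-real.

**A strong gadget exists.** The function $\phi_d(z)$ vanishes on $|z|=d$. At a non-real point of this circle, its derivative with respect to $\log|z|$ is
$$-1+(d-1)\operatorname{Re}\frac1{z-1}<0.$$
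We can therefore choose $p\in(0,1)$ such that $x'=x/p$ satisfies $|x'|<d$ and $\phi_d(x')>0$.

Since $x$ and $x'$ have the same argument,
$$\operatorname{Re}\big((x-1)(\overline{x'}-1)\big)\ge(|x|-1)(|x'|-1)>0.$$
Thus $\operatorname{Re}\frac q{x'-1}<0$ when $y<1$. Theorem 3.3 applies to $(q,pt)$, and Theorem 3.2 gives a strong gadget $H_*$ with interaction $\tau_*$.

**Hardness.** Let $x$ be algebraic. Without degree restrictions, $T(G;x,y)$ is #P-hard to approximate on planar multigraphs. For $y<1$ this follows from the general theorem of [BHR, Section 3.3]. That theorem applies to algebraic $(q,y)\notin\mathbb R^2$ with $q\notin\{0,1,2\}$ and $y\neq 1$ whenever $|1+q/(y-1)|>1$, and here $1+q/(y-1)=x$. For $y=1$ it follows by planar duality from [BPR, Corollary 1.6], which gives hardness of planar reliability at every non-real algebraic failure probability $1/x$ in the unit disk.

Given a multigraph $G$ with $m\ge1$ edges, subdivide each edge, and give its two halves weights $t$ and $1$. Replace each original vertex of degree $j\ge1$ by a path on $j$ vertices with edge weights $1$, each vertex receiving one incident edge. This preserves $Z$. The resulting graph has maximum degree at most three, and every cycle contains an edge of weight $1$.

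Choose a constant $\ell$ with $|\tau_*^{-\ell}|<r$. Apply Theorem 3.1 to $w=\tau_*^{-\ell}$, and compose the result in series with $\ell$ copies of $H_*$. This gives a gadget $H$ with $\tau_H=1+O(2^{-k})$. Substitute it for all $m'\le3m$ edges of weight $1$. The resulting graph $G'$ lies in $\mathcal G_{\Delta,g}$, and
$$\big|Z(H)^{-m'}Z(G')-Z(G)\big|\le K^m2^{-k}$$
for a constant $K$.

The value $Z(G)$ is an integer polynomial in $q,t$, of degree at most $m$ in each variable, whose coefficients have total absolute value at most $3^m$. By Liouville's inequality, it is zero or has modulus at least $e^{-O(m)}$. Hence $k=O(m)$ makes the relative error smaller than $1/100$ whenever $Z(G)\ne0$.

To absorb this error and rounding, query the oracle on both $G'$ and $G'\sqcup G'$. The second answer determines $\log|Z(G')|$, or $\arg Z(G')$ modulo $\pi$, to within $1/8$. In the latter case the first answer removes the ambiguity. By (1), we obtain the required approximation of $T(G;x,y)$.

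**Density.** Keep $y$ and $H_*$ fixed, and regard $q$ and $\tau_*$ as rational functions of $x$. The contribution of $A$ to $Z(H_*)$ is $O(|x|^{k(A)-|V|})$ as $x\to\infty$, so $\tau_*(x)\to0$.

Near our original point, $\log|\tau_*(x)|/\log|x|$ is positive. It cannot be constant there, since by analytic continuation $|\tau_*|$ would be a positive power of $|x|$. So it takes a rational value $b/a>0$ at some arbitrarily nearby non-real point $x_1$. The function $\psi=\tau_*^ax^{-b}$ is nonconstant, and $|\psi(x_1)|=1$.

Arrange $na$ copies of $H_*$ and $nb$ edges in a cycle. This graph belongs to $\mathcal G_{\Delta,g}$, and by (2) its partition function is
$$Z(H_*)^{na}\big(1+(q-1)\psi^n\big).$$
Choose local logarithms and integers $k_n$ with $2\pi ik_n/n\to\log\psi(x_1)$. By Hurwitz's theorem, the functions
$$\log\psi+\frac{\log(1-q)-2\pi ik_n}n$$
have zeros tending to $x_1$. These are zeros of the Tutte polynomial. ∎

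## 4. Constructing gadgets

### 4.1 Small interactions: a proof of Theorem 3.1

We use the technique of covering a disk by contracting maps, from [BGGS].

Let $\mathcal L$ be the set of limits of sequences $t^{-n}\tau_n$ with $\tau_n\in\mathcal T$. It contains $0$ and every $t^j$ with $j\in\mathbb Z$. It is closed under addition: if $\tau_n,\tau'_n$ give the limits $a,a'$, then
$$t^{-n}\Pi(\tau_{n-2},\tau'_{n-2})\to a+a'.$$
Since $t$ is non-real, every complex number is a nonnegative real combination of $t^j$ and $t^{j+1}$ for arbitrarily large $j$. Rounding the coefficients shows that $\mathcal L$ is dense.

Choose finitely many $a\in\mathcal L$ such that the disks with centers $t^2a$ and radius $|t|^2/4$ cover the closed unit disk. For the corresponding sequences,
$$t^{-n}\Pi(t^nz,\tau_n)\to t^2(z+a)$$
locally uniformly in $z$. Fix a large $n$ and a rational $r\in[|t|^n/2,|t|^n]$. We obtain finitely many Möbius maps $\Phi_i=\Pi(\cdot,\tau^{(i)})$, with $\tau^{(i)}\in\mathcal T$, such that:

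- on $|z|<2r$, their denominators do not vanish and $|\Phi_i'|\le|t|$;
- their images of the disk $|z|<r$ cover that disk.

Starting from $w_0=w$, choose $i_j$ and $|w_j|<r$ with $\Phi_{i_j}(w_j)=w_{j-1}$, for $j=1,\dots,\ell$. Put $z_\ell=0$ and $z_{j-1}=\Phi_{i_j}(z_j)$. Backward induction gives $z_j\in\mathcal T$ and $|z_j-w_j|<r|t|^{\ell-j}$.

The gadget realizing $z_0$ has size $O(\ell)$, and (3) computes its nonzero partition function. For algebraic data, all calculations and comparisons take place in a fixed number field, on numbers with $O(\ell)$ bits. Taking $\ell=O(k)$ finishes the proof. ∎

### 4.2 Correlations in the absence of a strong gadget

For the rest of this section, assume that $q\ne1$, that $t$ is non-real with $1/d<|t|<1$, and that there is no strong gadget. Then
$$|Z^\circ(H)|\le|Z(H)|\quad\text{for every gadget }H.\tag{4}$$
Only the case $Z(H)=0\ne Z^\circ(H)$ needs comment. By (3), the padded parallel composition of such an $H$ with a path of length $j$ would have interaction $t^{2-j}(1+(q-2)t^j)/(q-1)$. It would be strong for large $j$.

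An *open graph* is a graph in $\mathcal G_{\Delta,g}$ with stubs, such that at each vertex the degree plus the number of stubs is at most $\Delta$. We use the same letter for a stub and its vertex.

**Lemma 4.1.** *There are numbers $\varepsilon_n\to0$ such that, for any distinct stubs $v,u_1,\dots,u_n$ of an open graph $G$,*
$$\frac1n\sum_{i=1}^n|Z_{u_iv}(G)|\le\varepsilon_n|Z(G)|.$$

*Proof.* If $Z(G)=0$, attach long pendant paths at $u_i$ and $v$. Then (4) gives $Z_{u_iv}(G)=0$. So assume $Z(G)\ne0$, and first let $n=d^L$.

Take a complete $d$-ary tree of depth $L$, and join its $i$-th leaf to $u_i$ by an edge of weight $\tau_i$. Attach a path of length $g$ to the root and a pendant edge to $v$. Their free ends are the terminals. Let $h(\boldsymbol\tau)$ and $h^\circ(\boldsymbol\tau)$ be the polynomials $Z$ and $Z^\circ$ of this weighted graph.

If all $\tau_i\in\mathcal T$, substitution turns this graph into a gadget. By (4), Theorem 3.1 and continuity, $|h^\circ|\le|h|$ whenever all $|\tau_i|<r$. Moreover,
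$$h(0)=Z(G),\qquad h^\circ(0)=0,\qquad\partial_ih^\circ(0)=t^{L+g+1}Z_{u_iv}(G).$$
Set $\tau_i=\omega_i\zeta$, choosing $|\omega_i|=1$ to align the arguments of these derivatives. Schwarz's lemma for $h^\circ/h$ on $|\zeta|<r$ gives
$$\frac1n\sum_i|Z_{u_iv}(G)|\le r^{-1}|t|^{-g-1}(d|t|)^{-L}|Z(G)|.$$
For general $n$, average over the subsets of size $d^{\lfloor\log_dn\rfloor}$. The bound tends to zero because $d|t|>1$. ∎

Schwarz's lemma is used in a similar way to bound influences in [AASV, CLV].

### 4.3 Adding random edges: a proof of Theorem 3.2

Let $G$ be an open graph with $2m$ stubs. Let $M$ be a uniformly random pairing of them, with edge weights $pt$. We show by induction that
$$|\mathbb EZ(G+M)|\le b_m|Z(G)|,\qquad b_m=\prod_{j=1}^m(1+\eta_j),\tag{5}$$
where
$$\eta_j=(1+2|t|^{-g})\left(|q-1|\varepsilon_{2j-1}+\frac{\Delta^{g+1}}{2j-1}\right).$$

The case $m=0$ is trivial. Otherwise fix a stub $v$ and condition on its partner $u$. The conditional expectation is affine in the weight of $uv$.

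If $\operatorname{dist}_G(u,v)\ge g$, write $pt=p\cdot t+(1-p)\cdot0$. Both $G+uv$ and $G$, with the remaining stubs, are open graphs. By induction and (2), the conditional expectation has modulus at most
$$b_{m-1}\big(|Z(G)|+|q-1||Z_{uv}(G)|\big).\tag{6}$$

There are at most $\Delta^{g+1}$ other choices of $u$. For these, write $pt=\alpha t^g+(1-\alpha)\cdot0$, where $|\alpha|\le|t|^{-g}$. Adding a path of length $g$ from $u$ to $v$ again gives an open graph. So (6) holds with an extra factor $1+2|t|^{-g}$.

Averaging over $u$ and applying Lemma 4.1 proves (5). Since $\eta_j\to0$, we have $b_m=e^{o(m)}$. Taking $G$ edgeless shows that $(q,pt)$ does not have exponential growth in degree $\Delta$. ∎

## 5. Exponential growth: a proof of Theorem 3.3

In this section $t=1/x$ and $\lambda=x-1$.

### 5.1 Forests

Let $G$ be a multigraph with degrees $d_v$. For $S\subseteq V$, let $W(S)$ be the weighted sum over all ways to cover $S$ by vertex-disjoint pieces of $G[S]$ of three kinds:

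- a single vertex $v$, with weight $x+d_v-1$;
- a non-loop edge, with weight $-x$;
- a cycle, with weight $-2$.

Loops and pairs of parallel edges count as cycles. Omitting the cycles gives the polynomial $R_G(x)$ of Bencs and Csikvári [BC]. The next lemma is a form of the expansions in [CJSSS, BC].

**Lemma 5.1.** *The value $W(S)$ is the sum, over forests in the graph obtained by identifying all vertices outside $S$, of $\lambda$ raised to the number of components contained in $S$.*

*Proof.* Read the weight $\lambda+d_v$ as the choice of making $v$ a root, with weight $\lambda$, or letting it point along one of its half-edges. Read $-x=-\lambda-1$ as the choice of a root edge, with weight $-\lambda$, or of two vertices pointing at each other along the edge, with weight $-1$. Read $-2$ as two orientations of weight $-1$.

Each directed cycle of pointers now has total weight $1-1=0$. What remains are forests whose trees point towards a root vertex, a root edge, or the complement of $S$. A tree with $j$ vertices inside $S$ receives weight $j\lambda-(j-1)\lambda=\lambda$. ∎

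Take $q=0$, and condition on the path joining two distinct vertices $u,v$. The lemma gives
$$Z_{uv}(G)=x^{-|E|}\lambda^{|E|-|V|+1}\sum_{P:u\to v}W(V\setminus V(P)).\tag{7}$$

Consider the configuration model with an even number $N$ of vertices of degree $\Delta$, and two further vertices $u,v$ of degree one. In the expectation of (7), fix the $k$ internal vertices used by the path and the cycles, and the two stubs used at each. Sum over the pairings of these $2k$ stubs and the stubs of $u,v$, with weight $\beta$ per cycle. Inserting the vertices one at a time shows that this sum is $\prod_{j=1}^k(\beta+2j)$. At $\beta=-2$ it vanishes for every $k\ge1$.

Only the terms in which $u$ is paired with $v$ and no cycle is chosen survive. With $\omega^2=x$, we obtain
$$\mathbb EZ_{uv}=\frac{x^{-\Delta N/2-1}\lambda^{(d-1)N/2}}{\Delta N+1}\,\omega^Np_N(\omega+d/\omega),\tag{8}$$
where
$$p_N(z)=\sum_j\frac{(-1)^jN!\,\Delta^{2j}\,z^{N-2j}}{(N-2j)!\,j!\,2^j\prod_{i=1}^j(\Delta N-2i+1)}.$$

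This is the monic multiple of the Gegenbauer polynomial $C_N^{(\alpha)}(z/\Delta)$ with $2\alpha=(d-1)N+1$. Its zeros lie in $(-\Delta,\Delta)$, and it satisfies [Sz, §4.7]
$$(\Delta^2-z^2)p_N''-(2\alpha+1)zp_N'+N(N+2\alpha)p_N=0.$$

The functions $p_N'/(Np_N)$ form a normal family off $[-\Delta,\Delta]$. Every limit $h$ satisfies $h\sim1/z$ at infinity and
$$(\Delta^2-z^2)h^2-(d-1)zh+d=0.$$
Write $z=\zeta+d/\zeta$ with $|\zeta|>\sqrt d$. The unique such solution is $h=\zeta/(\zeta^2-1)$. Integration gives
$$\frac1N\log|p_N(z)|\to\log|\zeta|-\frac{d-1}2\log|1-\zeta^{-2}|.$$

In (8), the argument of $p_N$ is non-real. Since $|x|<d$, it corresponds to $\zeta=d/\omega$. Therefore
$$\frac1N\log|\mathbb EZ_{uv}|\to\phi_d(x)>0.$$
By (2), $\mathbb EZ_{uv}$ is the difference of the values of $\mathbb EZ$ in two configuration models, the second obtained by identifying $u$ and $v$. One of them is exponentially large. This proves part (a).

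### 5.2 Cubic graphs: an integral representation

Assume the hypotheses of part (b), and put $\nu=q/\lambda$. Let $\Psi_n$ be the expectation of $Z$ in the cubic configuration model on $2n$ vertices. Define
$$S_0=\frac{4-x}{24},\qquad S_1=\frac23t^2(1-t).$$
Then $|S_1/S_0|=e^{2\phi_2(x)}>1$. With $(a)_n$ denoting the rising factorial, put
$$F_n=\frac{(1/6)_n(5/6)_n}{n!}\,\frac{\Psi_n}{S_1^n},\qquad\mathcal B(s)=\sum_{n\ge0}\frac{F_n\,s^{n+1/2}}{\Gamma(n+3/2)}.$$

If exponential growth fails, then
$$s^{-1/2}\mathcal B(s)\text{ is holomorphic on }|s|<|S_1|.\tag{9}$$
We will contradict this by finding a singularity close to $S_0$.

Gaussian integrals for spin models on random graphs appear in [BCP], and the Airy function in graph enumeration appears in [FSS]. For background on Borel transforms, see [MS].

Define coefficients $c_j$ and a germ $C$ by
$$\Big(\sum_{j\ge0}\frac{(1/6)_j(5/6)_j}{j!\,(-2\xi)^j}\Big)^q=\sum_{j\ge0}c_j\xi^{-j},\qquad C(\sigma)=\sum_{j\ge0}\frac{c_j\sigma^j}{j!}.$$

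**Lemma 5.2.** *The germ $C$ extends holomorphically to $\Omega=\mathbb C\setminus(-\infty,-2]$. For every integer $a\ge1$ there is an $\alpha_a\ne0$ such that*
$$C'(-2a+i\delta)=\alpha_a/\delta+O(\log(1/\delta))\qquad(\delta\downarrow0).$$

*Proof.* For exponent $1$, the germ is ${}_2F_1(1/6,5/6;1;-\sigma/2)$. Its derivative $h$ is holomorphic on $\Omega$ and bounded on each ray with $|\arg\sigma|<\pi$. The Laplace transform of $h$ is $\Lambda-1$, where
$$\Lambda(\xi)=\sqrt{2\xi/\pi}\,e^\xi K_{1/3}(\xi)$$
is the normalized Airy function [GR, 7.141]. The standard asymptotic and connection formulas for $K_{1/3}$ [DLMF, §§10.34, 10.40] give
$$\Lambda(\xi)=1+O(1/|\xi|)\quad(|\arg\xi|\le\pi),\qquad\Lambda(\xi)=\Lambda(\xi e^{2\pi i})-ie^{2\xi}\Lambda(\xi e^{\pi i}).\tag{10}$$

In terms of convolution along line segments, $C'=\sum_{k\ge1}\binom qkh^{*k}$. If $|h|\le M$ on $[0,\sigma]$, then $|h^{*k}(\sigma)|\le M^k|\sigma|^{k-1}/(k-1)!$. Thus $C'$ is holomorphic on the star-shaped domain $\Omega$. It grows at most exponentially along each of the above rays, and its Laplace transform is $\Lambda^q-1$.

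For $\pi/2<\arg\sigma<\pi$, Laplace inversion and Jordan's lemma give
$$C'(\sigma)=\frac1{2\pi i}\int_L(\Lambda(\xi)^q-1)e^{\sigma\xi}\,d\xi.$$
Here $L$ descends from $-R+i\infty$ to $-R$, with arguments in $(-3\pi/2,-\pi]$. It then follows the lower semicircle to $R$ and continues to $+\infty$. For large $R$, (10) ensures $|\Lambda-1|\le1/2$ throughout the deformation to this contour.

At $\sigma=-2a+i\delta$, the last two pieces contribute $O(1)$. On the vertical piece, (10) gives
$$\Lambda^q=(1-ie^{2\xi})^q+O(1/|\xi|).$$
The error contributes $O(\log(1/\delta))$, and the main term contributes
$$\frac1{2\pi i}\sum_{k\ge1}\binom qk(-i)^k\frac{e^{-(\sigma+2k)R}}{\sigma+2k}.$$
The terms with $k\ne a$ have bounded sum. Finally, $\binom qa\ne0$ because $q$ is not a nonnegative integer. ∎

Put $\mu=1-2t$, which is non-real. Let $f$ be the quartic polynomial with
$$f'(z)=\frac x2z(z-1)(z-\mu),\qquad f(1)=0.$$
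Then $f''(1)=1$ and $f(0)=S_0$.

**Lemma 5.3.** *For small $s$, let $z_\pm=1\pm\sqrt{2s}+O(s)$ be the two solutions of $f(z)=s$ near $1$. Then*
$$\mathcal B(s)=\frac1{\sqrt{2\pi}}\int_{z_-}^{z_+}z^{1-q/2}\,C\Big(-3\nu\,\frac{s-f(z)}{z^3}\Big)\,dz.\tag{11}$$

*Proof.* Let $Y,X$ be independent formal centered Gaussians, defined by their moments, with variances $\hbar$ and $\nu\hbar$. We expand in powers of $\hbar^{1/2}$. Wick's formula and the exponential formula give
$$\sum_nF_n\hbar^n=\mathbb E_Y\left[\Big(\mathbb E_X\exp\frac{(Y+X)^3}{6\nu\hbar}\Big)^q\right].\tag{12}$$
Indeed, a pairing on $2n$ cubic vertices contributes
$$\frac{\hbar^{3n}}{(2n)!(6\nu\hbar)^{2n}}\sum_A\nu^{|A|}q^{k(A)}=\frac{\hbar^nZ(G)}{(2n)!\,(36t^2(1-t))^n},$$
where $A$ is the set of pairs using $X$. There are $(6n-1)!!$ pairings, and $(6n-1)!!/(2n)!=54^n(1/6)_n(5/6)_n/n!$.

Write $Y=(1-z^2)/2$, with $z$ near $1$, and substitute $Y+X=1-z+w$. Then
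$$\frac{X^2}2-\frac{(Y+X)^3}6=U(z)+\frac{zw^2}2-\frac{w^3}6,\qquad U(z)=\frac{(1-z)^4}8-\frac{(1-z)^3}6.$$
Integrating in $w$, the expression in square brackets in (12) becomes
$$e^{-\lambda U(z)/\hbar}\,z^{-q/2}\sum_jc_j(-3\nu\hbar/z^3)^j.$$
Differentiation shows that $Y^2/2+\lambda U(z)=f(z)$. Thus (12) is the formal Laplace expansion at $z=1$ of
$$\frac1{\sqrt{2\pi\hbar}}\int e^{-f(z)/\hbar}z^{1-q/2}\sum_jc_j(-3\nu\hbar/z^3)^j\,dz.$$

Let $a(z)$ be holomorphic near $1$. The substitution $\hbar^n\mapsto s^{n+1/2}/\Gamma(n+3/2)$ sends the expansion of $\hbar^{j-1/2}\int e^{-f/\hbar}a\,dz$ to
$$\int_{z_-}^{z_+}a(z)\frac{(s-f(z))^j}{j!}\,dz.$$
In a local coordinate with $f=w^2/2$, this is Euler's beta integral for each monomial. The sum over $j$ converges uniformly for small $s$ by Lemma 5.2, and gives (11). ∎

### 5.3 Cubic graphs: finding a singularity

For $b\ne0$, put
$$\kappa(b)=\frac{x(1-b)(b-\mu)}{6b},\qquad f_b(z)=f(z)+\kappa(b)z^3.$$
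The critical points of $f_b$ are $0$, $b$ and $\mu/b$. At each of these points $c$, the critical value is
$$s(c)=S_0+\frac x{24}c^2(2\mu-c^2)=\frac x{24}(1-c^2)(c^2+1-2\mu).\tag{13}$$
Also put
$$\sigma(b)=-3\nu\kappa(b)=(-\nu)\,\frac{1-b}b\Big(1-\frac x2(1-b)\Big).$$

**The path.** For $b\in(0,1)$, both $-\nu$ and $1-x(1-b)/2$ have positive real part. Hence $\sigma(b)\notin(-\infty,0]$. Since $|1-2\mu|=|4t-1|>1$, equation (13) gives $|s(b)|\le|S_0|$ on $[0,1]$.

The function $\sigma$ has a simple pole at $0$. For small $\epsilon>0$, the points with $0<|b|\le\epsilon$ and $\sigma(b)<0$ therefore form an arc meeting each circle about $0$ in that disk exactly once. Choose an integer $a\ge1$ and a point $b_*$ on this arc with $|b_*|<\epsilon$ and $\sigma(b_*)=-2a$.

Let $\gamma$ run along the real axis from $1$ to $\epsilon$, and then spiral inwards to $b_*$. Make it avoid the arc until its endpoint and arrive from the side where $\operatorname{Im}\sigma>0$. After a small modification near $b_*$, and with $\epsilon$ small enough, this piecewise smooth path has the following properties:

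- $b\mapsto b^2$ is injective on $\gamma$, and $|s(b)|<|S_1|$;
- $\sigma(b)\in\Omega$ before the endpoint;
- on the last piece, $\sigma(b)=-2a+i\delta$ with $\delta\downarrow0$.

**The roots do not collide.** Suppose that $b'$ strictly precedes $b$ on $\gamma$. We claim that $s(b)$ is not a critical value of $f_{b'}$. By (13),
$$s(b)-s(c)=\frac x{24}(b^2-c^2)(2\mu-b^2-c^2).$$
For $c=0$ and $c=b'$, the first factor is nonzero. So is the second, because $\mu$ is non-real and $b^2,c^2$ lie within $\epsilon^2$ of $[0,1]$.

For $c=\mu/b'$, we need
$$b^2b'^2\ne\mu^2,\qquad\mu^2-2\mu b'^2+b^2b'^2\ne0.$$
On the real part of $\gamma$ we have $0<b<b'$. Both equations, viewed as equations in $\mu$, then have only real roots. On the rest of $\gamma$ we have $|bb'|\le\epsilon$, while
$$|\mu(\mu-2b'^2)|\ge|\mu|\big(|\operatorname{Im}\mu|-2\epsilon^2\big).$$
The claim follows for small $\epsilon$.

**Analytic continuation.** By the claim, the four solutions of $f_{b'}(z)=s(b)$ are simple and nonzero. They can be labeled continuously over the triangle of pairs $(b,b')$. When $b'=b$, exactly two of them meet at $z=b$, since $b^2\ne\mu$. Call these two branches $z_\pm(b,b')$.

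Let $\Gamma_b$ follow $z_-(b,b')$ as $b'$ runs from $1$ to $b$, and then $z_+(b,b')$ as $b'$ returns to $1$. These paths vary continuously with $b$ and avoid zero. Their endpoints are simple solutions of $f(z)=s(b)$. At $z_\pm(b,b')$, the argument of $C$ in (11), with $s=s(b)$, is exactly $\sigma(b')$.

For $b\ne b_*$, all these arguments lie in $\Omega$. Integration over $\Gamma_b$, with the endpoints adjusted for nearby $s$, therefore continues (11) analytically along $s(\gamma)$ up to, but not including, its endpoint.

**The singularity.** Differentiate (11) with respect to $s$, and let $b\to b_*$. The endpoint terms remain bounded, as does the integral away from the middle of $\Gamma_b$.

At the middle point $z=b$, the argument of $C$ has a nondegenerate critical point with value $-2a+i\delta$. Choose a local coordinate $w$ in which this argument is $-2a+i(\delta+w^2)$. The middle of $\Gamma_b$ is then a real interval. For some fixed $w_0>0$,
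$$\mathcal B'(s(b))=\int_{-w_0}^{w_0}\chi(w,\delta)\,C'\big(-2a+i(\delta+w^2)\big)\,dw+O(1),$$
where $\chi$ is continuous and $\chi(0,0)\ne0$. Lemma 5.2 yields
$$\mathcal B'(s(b))\sim\pi\alpha_a\chi(0,0)\,\delta^{-1/2}.$$
This is unbounded, although $0<|s(b_*)|<|S_1|$. It contradicts (9) and proves part (b). ∎

## 6. Outside the annulus: a proof of Proposition 1.3

We perturb the path-tree argument for matching polynomials [HL, Go]. Put $\theta=(\sqrt R-\sqrt d)^2$ and $\rho=d/R$. Choose $g$ such that
$$4d\sqrt{\rho^{g-2}/(1-\rho)}\le\theta^2.\tag{14}$$
Let $|x|\ge R$, and let $G\in\mathcal G_{\Delta,g}$ be connected. By Lemma 5.1, $T(G;x,1)=W(V\setminus\{v\})$ for any vertex $v$.

We prove by induction on $S\subsetneq V$ that $W(S)\ne0$, and that
$$\sum_P|x|^{|P|-1}|W(S\setminus P)|^2\le4\theta^{-2}|W(S)|^2\tag{15}$$
whenever $v\in S$ has a neighbor outside $S$. The sum is over paths in $S$ starting at $v$, and $|P|$ counts vertices. The base case is $W(\emptyset)=1$.

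For such a pair $(S,v)$, considering the piece that covers $v$ gives
$$W(S)=(x+d_v-1)W(S-v)-x\sum_{u\in S,\,u\sim v}W(S-v-u)-E(S,v).\tag{16}$$
Here $E(S,v)$ sums $W(S\setminus Q)$ over oriented cycles $Q$ through $v$. There are at most $d$ choices for the next vertex $u$, and at most $d^j$ paths with $j$ edges starting at $u$ in $S-v$. A cycle requires $j\ge g-2$. Cauchy–Schwarz, the induction hypothesis (15) for $(S-v,u)$, and (14) give
$$|E(S,v)|\le\tfrac\theta2|W(S-v)|.$$

The paths in (15) form a rooted tree under extension. Let $A$ be its adjacency matrix. Let $K$ be diagonal, with entry $d_u-1$ at a path ending in $u$. This entry is at least the number of children of that path.

Choose $\omega^2=x$, and put $\psi(P)=\omega^{|P|-1}W(S\setminus P)$. Applying (16) at every node gives
$$(\omega^2-\omega A+K)\psi=W(S)\mathbf 1_{\rm root}+e,\qquad\|e\|\le\tfrac\theta2\|\psi\|.\tag{17}$$

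By induction, $\psi\ne0$. Let $\alpha$ and $\kappa$ be the Rayleigh quotients of $A$ and $K$ at $\psi$. Cauchy–Schwarz over the parent–child pairs gives $\alpha^2\le4\kappa\le4d$. The roots of $z^2-\alpha z+\kappa$ therefore have modulus at most $\sqrt d$, so $|\omega^2-\alpha\omega+\kappa|\ge\theta$.

Taking the inner product of (17) with $\psi$ now gives $|W(S)|\ge\theta\|\psi\|/2$. This completes the induction.

By (1) and multiplicativity, for $q=0$ and any $G\in\mathcal G_{\Delta,g}$, the polynomial $t\mapsto Z(G)$ has no zero in $|t|\le1/R$. On any smaller disk, $O(\log(|V|/\varepsilon))$ Taylor coefficients determine $\log Z(G)$ to within $\varepsilon$. The first $k$ coefficients are sums over connected subgraphs with at most $k$ edges, and can be computed in time $\operatorname{poly}(|V|)e^{O(k)}$ by the method of [PR]. This gives the FPTAS. ∎

## 7. Concluding remarks

**The chromatic polynomial in higher degree.** Theorems 3.1 and 3.2 hold for all $\Delta$. To extend Theorem 1.1 to $1<|q-1|<\Delta-1$, it would suffice to prove Theorem 3.3(b) in degree $\Delta$. For $\Delta>3$, the inner integral in (12) has additional critical points, which we have not controlled.

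**The inner disk and planar graphs.** Theorem 3.1 uses the fact that long paths have small interactions, which fails for $|q-1|\le1$. Our results say nothing about subcubic graphs in that disk. They also leave open the question from [BHR] of whether the planar problem is hard at every non-real point.

**Explicit gadgets.** The strong gadget is a constant of the reduction and can be found by exhaustive search. Our proof gives no explicit description of it. It would be interesting to know how its size grows as $|x|$ approaches $\Delta-1$.

## References

[AASV] Y. Alimohammadi, N. Anari, K. Shiragur and T.-D. Vuong, Fractionally log-concave and sector-stable polynomials: counting planar matchings and more, STOC 2021.

[BCP] C. Bachas, C. de Calan and P. M. S. Petropoulos, Quenched random graphs, *J. Phys. A* 27 (1994).

[BC] F. Bencs and P. Csikvári, Evaluations of Tutte polynomials of regular graphs, arXiv:2105.06798.

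[BHR] F. Bencs, J. Huijben and G. Regts, Approximating the chromatic polynomial is as hard as computing it exactly, arXiv:2211.13790.

[BPR] F. Bencs, C. Piombi and G. Regts, On the complex zeros and the computational complexity of approximating the reliability polynomial, arXiv:2512.11504.

[BGGS] I. Bezáková, A. Galanis, L. A. Goldberg and D. Štefankovič, Inapproximability of the independent set polynomial in the complex plane, arXiv:1711.00282.

[CJSSS] S. Caracciolo, J. L. Jacobsen, H. Saleur, A. D. Sokal and A. Sportiello, Fermionic field theory for trees and forests, *Phys. Rev. Lett.* 93 (2004).

[CLV] Z. Chen, K. Liu and E. Vigoda, Spectral independence via stability with applications to Holant-type problems, FOCS 2021.

[DLMF] *NIST Digital Library of Mathematical Functions*.

[FSS] P. Flajolet, B. Salvy and G. Schaeffer, Airy phenomena and analytic combinatorics of connected graphs, *Electron. J. Combin.* 11 (2004).

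[GGH] A. Galanis, L. A. Goldberg and A. Herrera-Poyatos, The complexity of approximating the complex-valued Ising model on bounded degree graphs, arXiv:2105.00287.

[Go] C. D. Godsil, Matchings and walks in graphs, *J. Graph Theory* 5 (1981).

[GR] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Academic Press.

[HL] O. J. Heilmann and E. H. Lieb, Theory of monomer-dimer systems, *Comm. Math. Phys.* 25 (1972).

[JPR] M. Jenssen, V. Patel and G. Regts, Improved bounds for the zeros of the chromatic polynomial via Whitney's Broken Circuit Theorem, arXiv:2309.10928.

[MS] C. Mitschi and D. Sauzin, *Divergent Series, Summability and Resurgence I*, Springer, 2016.

[PR] V. Patel and G. Regts, Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials, *SIAM J. Comput.* 46 (2017).

[S1] A. D. Sokal, Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions, *Combin. Probab. Comput.* 10 (2001).

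[S2] A. D. Sokal, Chromatic roots are dense in the whole complex plane, *Combin. Probab. Comput.* 13 (2004).

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
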